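# Sharpness and non-sharpness of the lifespan estimate for cubic derivative nonlinear Schrödinger equations in one space dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sagawa and Sunagawa gave an explicit lower bound for the lifespan of small solutions to one-dimensional cubic derivative Schrödinger equations, under a restriction on the nonlinear term. We remove the restriction and identify the exact exponential time scale on which the linear decay estimate breaks down. We then show that this scale need not be the lifespan: for some gauge-invariant nonlinearities it is finite, yet every solution is global. In the opposite direction, we prove blow-up with a matching upper bound for a class of derivative nonlinearities, and for $\lambda|u|^2u$ with $\operatorname{Im}\lambda>0$ and $\operatorname{Re}\lambda\ge0$.

## 1. Introduction and the main results

We study the problem

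$$\mathcal Lu:=i\partial_tu+\tfrac12\partial_x^2u=N(u,u_x),\qquad u(0,x)=\varepsilon\varphi(x),\qquad t>0,\ x\in\mathbb R.\tag{1.1}$$

Here $N$ is a homogeneous cubic polynomial in $(u,\bar u,u_x,\bar u_x)$, and $\varphi\in H^3\cap H^{2,1}$, where $H^{2,1}=\{f:\langle x\rangle f\in H^2\}$. Let $T_\varepsilon$ be the lifespan of the solution in $H^3\cap H^{2,1}$. We write $\hat\varphi=\mathcal F\varphi$ for the unitary Fourier transform, put $\mathcal U(t)=e^{it\partial_x^2/2}$, and use the convention $1/0=\infty$. Set

$$\nu(\xi)=\frac1{2\pi}\int_0^{2\pi}N(e^{i\theta},i\xi e^{i\theta})e^{-i\theta}d\theta,\qquad \frac1{\tau_0}=2\sup_{\xi}\big(|\hat\varphi(\xi)|^2\operatorname{Im}\nu(\xi)\big),$$

and write

$$N(z,0)=\nu(0)|z|^2z+a_1z^3+a_2\bar z^3+a_3|z|^2\bar z .$$

The earlier results closest to ours are the following (see also the survey [LNSS]).

- Sagawa and Sunagawa [SS], extending [Su], proved $\liminf_{\varepsilon\to0}\varepsilon^2\log T_\varepsilon\ge\tau_0$ under the condition
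$$a_1=a_2=a_3=0.\tag{1.2}$$
- Murphy and Pusateri [MP] treated all $N$ without derivatives and obtained $T_\varepsilon\ge e^{c/\varepsilon^2}$ with an unspecified $c>0$. For $N=i|u|^2u$ they showed that the solution blows up or $\|\hat u\|_{L^\infty}$ reaches a small fixed level.
- For $N=\lambda|u|^2u$, particular blow-up solutions were constructed in [CMZ] for $\lambda=i$. Kita [K] constructed some with small data when $|\operatorname{Re}\lambda|\le\sqrt3\operatorname{Im}\lambda$. These results do not bound $T_\varepsilon$ for a prescribed $\varphi$.

Two questions remain. The first is what replaces $\tau_0$ when (1.2) fails. The second is whether, under (1.2),

$$\lim_{\varepsilon\to0}\varepsilon^2\log T_\varepsilon=\tau_0 .\tag{1.3}$$

To answer the first, let $A(\sigma)$, $0\le\sigma<\sigma_A$, be the maximal solution of

$$iA'=p(A):=\nu(0)|A|^2A+\frac{a_1}{\sqrt3}A^3-\frac{ia_2}{\sqrt3}\bar A^3-ia_3|A|^2\bar A,\qquad A(0)=e^{-i\pi/4}\hat\varphi(0).$$

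Define

$$\tau_*=\min\Big\{\tau_0,\ \sigma_A,\ \inf_{0\le\sigma<\sigma_A}\Big(\sigma+\frac1{2(\operatorname{Im}\nu(0))_+|A(\sigma)|^2}\Big)\Big\}\in(0,\infty].$$

Under (1.2) we have $\tau_*=\tau_0$. For $N=u^3$, by contrast, $\tau_0=\infty$, while $\tau_*=\sqrt3/(2|\hat\varphi(0)|^2)$ if $\hat\varphi(0)$ is purely imaginary.

**Theorem 1.1.** *For every cubic $N$ and every $\varphi\in H^3\cap H^{2,1}$,*

$$\liminf_{\varepsilon\to0}\varepsilon^2\log T_\varepsilon\ge\tau_* .$$

*For $\tau<\tau_*$, the quantity $D_\varepsilon(\tau)=\varepsilon^{-1}\sup\{t^{1/2}\|u(t)\|_{L^\infty}:t\le e^{\tau/\varepsilon^2}\}$ stays bounded as $\varepsilon\to0$. If $\tau_*<\infty$, then $\liminf_{\varepsilon\to0}D_\varepsilon(\tau)\to\infty$ as $\tau\uparrow\tau_*$.*

The answer to the second question depends on $N$.

**Theorem 1.2.** *Suppose that, for some $c_0>0$,*

$$\operatorname{Im}\big(\bar zN(z,\zeta)\big)\ge c_0\big(|z|^4+(\operatorname{Im}\bar z\zeta)^2\big),\qquad z,\zeta\in\mathbb C.\tag{1.4}$$

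*If $\varphi\ne0$, then $T_\varepsilon<\infty$ for every $\varepsilon>0$, and $\limsup_{\varepsilon\to0}\varepsilon^2\log T_\varepsilon\le\pi/(2c_0\|\varphi\|_{L^2}^2)$. If in addition (1.2) holds and $x\varphi\in L^1$, then (1.3) holds.*

Condition (1.4) is satisfied by $\lambda|u|^2u+\lambda'|u_x|^2u$ when $\operatorname{Im}\lambda,\operatorname{Im}\lambda'>0$. It remains true after adding any small cubic terms with at most two differentiated factors.

**Theorem 1.3.** *Let $\lambda\in\mathbb C$, $\kappa>0$ and*

$$N=\lambda|u|^2u-i\kappa\,(2|u_x|^2u+\bar uu_x^2).\tag{1.5}$$

*Then $T_\varepsilon=\infty$ for every $\varphi\in H^3\cap H^{2,1}$ and every $\varepsilon>0$.*

Here $\operatorname{Im}\nu(\xi)=\operatorname{Im}\lambda-\kappa\xi^2$, so $\tau_0<\infty$ whenever $\operatorname{Im}\lambda>0$ and $\hat\varphi(0)\neq0$. Thus **(1.3) is false in general**, even for gauge-invariant $N$ and Gaussian data. It is noted in [SS] that no global existence result was known when $\operatorname{Im}\nu$ takes a positive value.

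For $\operatorname{Im}\lambda>0$ and $\kappa<0$, the nonlinearity (1.5) satisfies (1.4). The last theorem concerns the borderline $\kappa=0$.

**Theorem 1.4.** *Let $N=\lambda|u|^2u$ with $\operatorname{Im}\lambda>0$, and let $\varphi\neq0$ be a Schwartz function. Let $\Sigma$ be the set where $|\hat\varphi|$ is maximal, and put*

$$I(t)=\int_0^t\mathcal F\,\mathcal U(-t')N(\mathcal U(t')\varphi)\,dt',\qquad c(t)=\log t-2\tau_0\max_{\Sigma}\operatorname{Im}\frac{I(t)}{\hat\varphi}.$$

*Then $c_*=\lim_{t\to\infty}c(t)$ exists, and the following hold.*

(i) *There is an absolute constant $\delta_0>0$ such that, if $\operatorname{Re}\lambda\ge-\delta_0\operatorname{Im}\lambda$, then*

$$T_\varepsilon=\exp\big(\tau_0\varepsilon^{-2}+c_*+o(1)\big)\qquad(\varepsilon\to0).$$

(ii) *For arbitrary $\operatorname{Re}\lambda$ and small $\varepsilon$, the norm $\|u(t)\|_{L^\infty}$ reaches the level $\exp\exp(\tau_0/(7\varepsilon^2))$. It first does so at a time $\exp(\tau_0\varepsilon^{-2}+c_*+o(1))$.*

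We do not prove blow-up for $\operatorname{Re}\lambda<-\delta_0\operatorname{Im}\lambda$, and we do not classify all $N$ for which (1.3) holds.

Several of our tools have known sources.

- The framework for Theorem 1.1 is that of [HN1, SS]. The role of the zero frequency and the $t^{1/4}$ growth of the weighted norm appear in [HN2, MP].
- Theorem 1.2 applies the test function method (cf. [IS]) to the local mass identity, which was used for the power nonlinearity in [CCDW].
- The gauge transform in Theorem 1.3 is of the type used in [HO, O].
- The blow-up profile in Theorem 1.4, and its dependence on a sign condition, are familiar for the Ginzburg–Landau equation [MZ, CHNW]. The damping of high derivatives under rescaling is also used in [CHNW].

Section 2 contains two lemmas on ordinary differential equations, and Section 3 collects linear estimates. The a priori estimate is derived in Section 4, and the theorems are proved in Section 5. A technical lemma is proved in the appendix.

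## 2. Two lemmas on ODE

A solution of $iB'=\nu|B|^2B$ satisfies

$$|B(\sigma)|^2=\frac{|B(\sigma_0)|^2}{1-2(\sigma-\sigma_0)\operatorname{Im}\nu\,|B(\sigma_0)|^2}.\tag{2.1}$$

For $0\le\sigma<\tau_*$ and $0<\varepsilon<1$ we define $B_\varepsilon(\sigma,\xi)$ as follows.

- If $|\xi|\ge\varepsilon$, it solves $iB'=\nu(\xi)|B|^2B$ with $B(0)=e^{-i\pi/4}\hat\varphi(\xi)$.
- If $|\xi|<\varepsilon$, it equals $A(\sigma)$ up to $\sigma_\xi=\varepsilon^2\log\xi^{-2}$, and solves $iB'=\nu(0)|B|^2B$ afterwards.

**Lemma 2.1.** *For $\tau<\tau_*$, the function $\langle\xi\rangle^2|B_\varepsilon|$ is bounded on $[0,\tau]\times\mathbb R$, uniformly in $\varepsilon$. If $\tau_*<\infty$, there is $R$ such that $\liminf_{\varepsilon\to0}\sup_{|\xi|\le R}|B_\varepsilon(\tau,\xi)|\to\infty$ as $\tau\uparrow\tau_*$.*

*Proof.* For $|\xi|\ge\varepsilon$, the denominator in (2.1) is at least $1-\tau/\tau_0$, and $\langle\xi\rangle^2\hat\varphi\in H^1\subset L^\infty$. For $|\xi|<\varepsilon$, the denominator is a positive continuous function on the compact set $0\le\sigma_\xi\le\sigma\le\tau$. This gives the bound.

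For the second claim there are three cases. If $\tau_*=\tau_0$, take $\xi\ne0$ close to a maximum point of $|\hat\varphi|^2\operatorname{Im}\nu$. If $\tau_*=\sigma_A$, take $\xi=0$. Otherwise the infimum in the definition of $\tau_*$ is attained at some $\sigma_0\in(0,\tau_*)$, and we take $\xi$ with $\sigma_\xi=\sigma_0$. ∎

**Lemma 2.2.** *Let $\mu=(1-i\delta)/2$ with $\delta\in\mathbb R$. Suppose that $F(s,x)$ is $C^3$ in $x$, solves $F_s=\mu|F|^2F$ for $s\le0$, and satisfies*

$$|F(0,x)|\le1,\qquad|\partial_x^jF|\le C_0(1-s)^{-(1+j)/2}\quad(j=1,2,3).$$

*Then either $F\equiv0$, or*

$$F=e^{i\phi_0}\big(W_0+b(x-x_0)^2-s\big)^{-\mu}\tag{2.2}$$

*with real constants $\phi_0$, $x_0$, $W_0\ge1$ and $0\le b\le C_0$.*

*Proof.* On a component of $\{F(0,\cdot)\ne0\}$ we have $F=e^{i\phi_0(x)}(W(x)-s)^{-\mu}$ with $W\ge1$. Let $s\to-\infty$. The bounds for $j=1,2,3$ give, in turn, $\phi_0'=0$, $|\mu W''|\le C_0$ and $W'''=0$. A polynomial cannot become infinite at a finite endpoint, so the component is $\mathbb R$. ∎

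## 3. Preliminaries related to the Schrödinger operator

### 3.1. Vector fields and profiles

The operators $\mathcal J=x+it\partial_x$ and $\mathcal Z=x\partial_x+2t\partial_t$ satisfy

$$[\mathcal L,\mathcal J]=0,\qquad[\mathcal L,\mathcal Z]=2\mathcal L,\qquad\mathcal J\partial_x=\mathcal Z+2it\mathcal L.\tag{3.1}$$

Put $\tilde f(t,y)=t^{1/2}e^{-ity^2/2}f(t,ty)$ and $\mathcal P=i\partial_t+\frac1{2t^2}\partial_y^2$. Then $\widetilde{\mathcal Lf}=\mathcal P\tilde f$ and $\widetilde{\mathcal Jf}=i\partial_y\tilde f$.

For a solution $u$ we set $v_j=\widetilde{\partial_x^ju}$ and $\alpha=e^{-i\pi/4}\mathcal F\mathcal U(-t)u$. Then

$$(i\xi)^j\alpha=\mathcal U(1/t)v_j,\qquad i\partial_t\alpha=\mathcal U(1/t)\mathcal Pv_0 .$$

For a monomial $m$ of $N$, let $\omega\in\{\pm1,\pm3\}$ be the number of unconjugated factors minus the number of conjugated ones. With $E_\omega=e^{i(\omega-1)ty^2/2}$ and $G_m=m(v_0,v_1)$, equation (1.1) becomes

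$$\mathcal Pv_0=t^{-1}\sum_mE_\omega G_m.\tag{3.2}$$

We have $\|(\mathcal U(s)-1)g\|_{L^\infty}\le C|s|^{1/4}\|g'\|_{L^2}$. Completing the square in the kernel of $\mathcal U(1/t)$, as in [SS, Appendix], therefore gives

$$\mathcal U(1/t)[E_\omega G](\xi)=\gamma_\omega e^{i\frac{\omega-1}{2\omega}t\xi^2}G(\xi/\omega)+O(t^{-1/4}\|G'\|_{L^2}).\tag{3.3}$$

Here $\gamma_\omega=\omega^{-1/2}$ for $\omega>0$, and $\gamma_\omega=-i|\omega|^{-1/2}$ for $\omega<0$.

### 3.2. Smoothing property and continuation

We quote two facts, both valid for every cubic $N$. The first combines [SS, Lemmas 3.2 and 3.3], which come from [HNP], with $\psi=u$ and $\eta$ large and fixed. The second follows from the local existence theorem [SS, Lemma 5.1].

**Lemma 3.1.** *Let $u$ solve (1.1), with $\|u(t)\|_{H^1}+\|u(t)\|_{W^{2,\infty}}$ smaller than a constant depending on $N$. Suppose that*

$$\mathcal Lf=N_\zeta(u,u_x)f_x+N_{\bar\zeta}(u,u_x)\bar f_x+g.$$

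*Then there are operators $\mathcal S(t)$, uniformly bounded on $L^2$ together with their inverses, such that*

$$\tfrac d{dt}\|\mathcal Sf\|_{L^2}^2\le C\|u\|_{W^{2,\infty}}^2\|f\|_{L^2}^2+C\|f\|_{L^2}\|g\|_{L^2}.$$

**Lemma 3.2.** *If $T_\varepsilon<\infty$, then $\|u(t)\|_{H^3}$ is unbounded on $[0,T_\varepsilon)$.*

## 4. A priori estimate

Fix $\tau<\tau_*$. In this section $C$ denotes constants independent of $K$, while $C_K$ may depend on $K$. We take $\varepsilon$ small depending on $K$. Energy computations are justified by the usual regularization.

**Lemma 4.1.** *There is $K>0$ with the following property for small $\varepsilon$. Suppose that $T<T_\varepsilon$, $T\le e^{\tau/\varepsilon^2}$ and*

$$\|u(t)\|_{W^{2,\infty}}\le K\varepsilon(1+t)^{-1/2}\quad\text{on }[0,T].\tag{4.1}$$

*Then (4.1) holds with $K/2$ in place of $K$, and $\|u(t)\|_{H^3}\le C_K\varepsilon$. Moreover, for each $R\geq1$, and for $1\le t\le T$ and $|\xi|\le R$,*

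$$|v_0(t,\xi)-\varepsilon B_\varepsilon(\varepsilon^2\log t,\xi)|\le C\varepsilon t^{-1/8}+C_{K,R}\,\varepsilon^{5/4}.\tag{4.2}$$

### 4.1. $L^2$-estimates

**Step 1: Estimate for $\mathcal E=\|u\|_{H^3}+\|\mathcal Ju_x\|_{H^1}$.** Since $\|N\|_{H^1}\le C\|u\|_{W^{2,\infty}}^2\|u\|_{H^1}$, Gronwall's inequality gives $\|u\|_{H^1}\le C_K\varepsilon$. So Lemma 3.1 is applicable.

We apply it to $f=\partial_x^3u$ and to $f=\partial_x\mathcal Zu$. By (3.1) and the Leibniz rule, the two remainders $g$, as well as $\mathcal{LZ}u$, are bounded in $L^2$ by

$$C\|u\|_{W^{2,\infty}}^2\big(\|u\|_{H^3}+\|\mathcal Zu\|_{H^1}\big).$$

Gronwall's inequality and the last identity of (3.1) yield

$$\mathcal E(t)\le C\varepsilon(1+t)^{CK^2\varepsilon^2}\le C_K\varepsilon.\tag{4.3}$$

For $t\le1$, the equation $\mathcal{LJ}u=\mathcal JN$ also gives $\|\mathcal Ju\|_{L^2}\le C\varepsilon$. Furthermore, $\|\partial_t\alpha\|_{L^\infty}\le C\|N\|_{L^1}$ gives $\alpha(1)=\varepsilon e^{-i\pi/4}\hat\varphi+O(\varepsilon^3)$.

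**Step 2: Estimate for $W=\mathcal E+\|\mathcal Ju\|_{L^2}$.** We claim that, for $t\ge1$,

$$W(t)\le C\varepsilon t^{1/8}+C_K\varepsilon^3t^{1/4}.\tag{4.4}$$

Note that $\|\partial_yv_j\|_{L^2}\le CW$ for $j\le2$. Differentiating (3.2), we get

$$\mathcal P\partial_yv_0=t^{-1}\sum_mE_\omega\partial_yG_m+\sum_mi(\omega-1)yE_\omega G_m .$$

The first sum is $O(C_K\varepsilon^2W/t)$ in $L^2$. We remove the second sum by a correction term.

Put $Y=(y^2+1/t)^{1/2}$ and $d=(tY)^{-1}$. Then $|d_y|\le1$, $|d_{yy}|\le C/d$ and $|d_t|\le d/t$. Take $\chi\in C_c^\infty((-\frac12,\frac12))$ with integral $1$. For $g\in\{v_0,v_1,\bar v_0,\bar v_1\}$, define

$$g^\flat(t,y)=\int g(t,y-zd)\chi(z)\,dz .$$

The maps $y\mapsto y-zd$ have derivative in $[\frac12,\frac32]$. Also, (4.1) gives $|g|\le C_K\varepsilon$ and $g_t=\pm\frac i{2t^2}g_{yy}+O(C_K\varepsilon^3/t)$.

Let $h$ denote functions with $\|h\|_{L^2}\le CW$. Integrating by parts in $z$ where necessary, we obtain

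$$d^{-1}|g-g^\flat|+|\partial_yg^\flat|+d\,|\partial_y^2g^\flat|\le h,\qquad|\partial_yg^\flat|\le\frac{C_K\varepsilon}{d},\qquad|\partial_tg^\flat|\le\frac{Yh+C_K\varepsilon^3}t .$$

Hence $G_m^\flat=m(v_0^\flat,v_1^\flat)$ satisfies $|G_m^\flat|\le C_K\varepsilon^3$ and

$$d^{-1}|G_m-G_m^\flat|+|\partial_yG_m^\flat|+d\,|\partial_y^2G_m^\flat|\le C_K\varepsilon^2h,\qquad|\partial_tG_m^\flat|\le C_K\frac{\varepsilon^2Yh+\varepsilon^5}t .$$

Set $H=yY^{-2}G_m^\flat$. We have

$$\mathcal P(E_\omega H)=E_\omega\Big[-\frac{\omega(\omega-1)}2y^2H+\frac{i(\omega-1)}{2t}(H+2yH_y)+\mathcal PH\Big].$$

Since $y^2H=yG_m^\flat-H/t$ and $tY^2\ge1$, the preceding bounds give

$$|y^2H-yG_m|+t^{-1}|H+2yH_y|+|\mathcal PH|\le C_Kt^{-1}\big(\varepsilon^2h+\varepsilon^3Y^{-1}\big).$$

Now $\|Y^{-1}\|_{L^2}=\sqrt\pi\,t^{1/4}$. Thus the correction $Q=-2i\sum_{m:\,\omega\ne1}\omega^{-1}E_\omega H$ satisfies

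$$\|Q\|_{L^2}\le C_K\varepsilon^3t^{1/4},\qquad\|\mathcal P(\partial_yv_0-Q)\|_{L^2}\le C_K\big(\varepsilon^2t^{-1}W+\varepsilon^3t^{-3/4}\big).$$

The energy inequality, (4.3) and Gronwall's inequality prove (4.4).

### 4.2. Estimates for $\alpha$

By (4.4),

$$\|v_j-(i\xi)^j\alpha\|_{L^\infty}\le Ct^{-1/4}W\le C\varepsilon t^{-1/8}+C_K\varepsilon^3\qquad(j\le2).\tag{4.5}$$

Put $\Gamma_m=m(\alpha,i\xi\alpha)$. From (3.2), (3.3) and (4.5),

$$i\partial_t\alpha=\frac1t\sum_m\gamma_\omega e^{i\frac{\omega-1}{2\omega}t\xi^2}\Gamma_m(t,\xi/\omega)+r,\qquad\|r\|_{L^\infty}\le C_K\big(\varepsilon^3t^{-9/8}+\varepsilon^5t^{-1}\big).$$

In particular, $\int_1^T\|r\|_{L^\infty}dt\le C_K\varepsilon^3$ and $|\partial_t\alpha|\le C_K\varepsilon^3/t$. The terms with $\omega=1$ add up to $t^{-1}\nu(\xi)|\alpha|^2\alpha$.

Let $|\xi|\le R$. One integration by parts in $t$ shows that the terms with $\omega\neq1$ have integral $O(C_{K,R}\varepsilon^3)$ over any interval on which $t\xi^2\ge1$. We now compare $\alpha$ with $\varepsilon B_\varepsilon$ by Gronwall's inequality. The cubic terms have Lipschitz constant $C_{K,R}\varepsilon^2/t$, whose integral over $[1,T]$ is bounded.

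- If $\varepsilon\le|\xi|\le R$, the terms with $\omega\ne1$ contribute only $O(\varepsilon^3|\log\varepsilon|)$ on the remaining interval $1\le t\le\xi^{-2}$.
- If $\xi=0$, the equation reads $i\partial_t\alpha=t^{-1}p(\alpha)+r$. Hence $\alpha(t,0)=\varepsilon A(\varepsilon^2\log t)+O(\varepsilon^3)$.
- If $0<|\xi|<\varepsilon$ and $t\le\xi^{-2}$, then $|\alpha(t,\xi)-\alpha(t,0)|\le|\xi|^{1/2}W\le C_K\varepsilon^{5/4}$. For $t\ge\xi^{-2}$, replacing $\nu(\xi)$ by $\nu(0)$ costs $O(\varepsilon^2)$.

In every case

$$|\alpha(t,\xi)-\varepsilon B_\varepsilon(\varepsilon^2\log t,\xi)|\le C_{K,R}\,\varepsilon^{5/4}.$$

Together with (4.5), this proves (4.2).

For $|\xi|\ge R$, (4.3) gives

$$|\xi^2\alpha|^2\le2R^{-1}\|\xi^3\alpha\|_{L^2}\|\partial_\xi(\xi^2\alpha)\|_{L^2}\le C_K\varepsilon^2/R.$$

Choose $R$ large depending on $K$, and then $\varepsilon$ small. Lemma 2.1 shows that $\langle\xi\rangle^2|\alpha|\le C\varepsilon$ on $\mathbb R$. By (4.5) for $t\geq1$ and (4.3) for $t\le1$, we get $(1+t)^{1/2}\|u\|_{W^{2,\infty}}\le C\varepsilon$ with $C$ independent of $K$. Taking $K\geq2C$ completes the proof of Lemma 4.1. ∎

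## 5. Proof of the main theorems

### 5.1. Proof of Theorem 1.1

Let $\tau<\tau_*$. Lemma 4.1, continuity and Lemma 3.2 show that, for small $\varepsilon$, we have $T_\varepsilon>e^{\tau/\varepsilon^2}$ and (4.1) holds up to that time. The divergence of $D_\varepsilon$ follows from Lemma 2.1 and from (4.2) at $t=e^{\tau/\varepsilon^2}$. ∎

### 5.2. Proof of Theorem 1.2

Put $\rho=|u|^2$ and $j=\operatorname{Im}(\bar uu_x)$. Then

$$\rho_t+j_x=2\operatorname{Im}(\bar uN),\tag{5.1}$$

and the right-hand side is at least $2c_0(\rho^2+j^2)$ by (1.4).

Let $0\le t_1<T_\varepsilon$, and let $\psi(t,x)$ be a Lipschitz function with compact support in $\{t<T_\varepsilon\}$. Multiply (5.1) by $\psi^2$, integrate over $t>t_1$, and use

$$|2\psi(\psi_t\rho+\psi_xj)|\le2c_0\psi^2(\rho^2+j^2)+\frac{\psi_t^2+\psi_x^2}{2c_0}.$$

The result is

$$\int\psi^2\rho\,\big|_{t=t_1}dx\le\frac1{2c_0}\iint_{t>t_1}(\psi_t^2+\psi_x^2)\,dx\,dt.$$

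Let $R_0<R_1<T_\varepsilon-t_1$ and $r=|(t-t_1,x)|$. Take $\psi=1$ for $r\le R_0$, $\psi=\log(R_1/r)/\log(R_1/R_0)$ for $R_0\le r\le R_1$, and $\psi=0$ beyond. The double integral equals $\pi/\log(R_1/R_0)$. Therefore

$$T_\varepsilon\le t_1+R_0\exp\frac{\pi}{2c_0\int_{|x|\le R_0}\rho(t_1,x)\,dx}.\tag{5.2}$$

The first two assertions follow by taking $t_1=0$ and $R_0$ large.

Now assume (1.2) and $x\varphi\in L^1$. Averaging (1.4) gives $\operatorname{Im}\nu\ge c_0\langle\xi\rangle^2$, so $\tau_*=\tau_0<\infty$. Let $\xi_0$ maximize $|\hat\varphi|^2\operatorname{Im}\nu$, and let $R=|\xi_0|+1$.

For $\tau<\tau_0$, apply (5.2) with $t_1=e^{\tau/\varepsilon^2}$ and $R_0=Rt_1$. By (4.2) and (2.1), the integral in (5.2) equals $\varepsilon^2(M(\tau)+o(1))$, where

$$M(\tau)=\int_{|\xi|\le R}\frac{|\hat\varphi|^2\,d\xi}{1-2\tau|\hat\varphi|^2\operatorname{Im}\nu}.$$

Hence $\limsup\varepsilon^2\log T_\varepsilon\le\tau+\pi/(2c_0M(\tau))$. Since $\hat\varphi\in C^1$, the denominator at $\tau=\tau_0$ is $O(|\xi-\xi_0|)$. By Fatou's lemma, $M(\tau)\to\infty$ as $\tau\uparrow\tau_0$. With Theorem 1.1, this proves (1.3). ∎

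### 5.3. Proof of Theorem 1.3

Multiplying $u$ by a constant, we may assume $\kappa=1$. Suppose that $T=T_\varepsilon<\infty$. We will bound $\|u\|_{H^3}$ on $[0,T)$, contradicting Lemma 3.2. Identity (5.1) now reads

$$\rho_t+j_x=2\operatorname{Im}\lambda\,\rho^2-\tfrac32\rho_x^2-2j^2.\tag{5.3}$$

**Step 1: Estimate in $L^2$.** The idea is that an exponential weight allows the term $\rho_x^2$ to absorb the growth term. Put $\Lambda=2|\lambda|$ and $a=2+2\sqrt\Lambda$. For an integer $Z\ge2$, let $\chi=\psi^2$, where

$$\psi(z)=Z^{-1}e^{az/2}\quad(z\le0),\qquad\psi(z)=\min\{(1+z)/Z,1\}\quad(z\ge0).$$

Then $0\le\chi'\le a\chi$ and $\int\psi'^2\le a/Z$. Also $\chi'\ge2Z^{-2}$ on $(0,Z-1)$.

Since $\chi'=a\chi$ on $(-\infty,0)$, integration by parts gives

$$\int_{-\infty}^0\chi\rho^2\le\frac2a\chi(0)\rho(0)^2+\frac4{a^2}\int_{-\infty}^0\chi\rho_x^2 .$$

On each interval $I_n=[n,n+1]$, and for any $\eta>0$, we have $\sup_{I_n}\rho^2\le\eta\int_{I_n}\rho_x^2+C_\eta(\int_{I_n}\rho)^2$. The weight $\chi$ varies by a factor at most $e^a$ on $I_n$. Hence, with $C_0$ depending only on $\Lambda$,

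$$\Lambda\int\chi\rho^2\le\int\chi\rho_x^2+C_0\sum_{n\ge0}\int_{I_n}\rho\int_{I_n}\chi\rho .$$

Write $\mathcal M=\int\chi\rho$. Splitting the sum at $n=Z-1$, we obtain

$$\Lambda\int\chi\rho^2\le\int\chi\rho_x^2+C_0\mathcal M^2+C_0Z^2\mathcal M\int\chi'\rho .\tag{5.4}$$

This inequality also holds for every translate of $\chi$.

Use the moving weight $\chi(x-R-Vt)$ with $V=C_0Z^2$. Combine (5.3), (5.4) and $\chi'j\le\chi j^2+\psi'^2$. As long as $\mathcal M\le1$, the term $-V\int\chi'\rho$ absorbs the last term of (5.4), so

$$\mathcal M'+\int\chi\big(\tfrac12\rho_x^2+j^2\big)\le C_0\mathcal M^2+a/Z .$$

Let $\eta_1=\min\{1/3,1/(10C_0T)\}$. Choose $Z$ with $aT/Z\le\eta_1$, and then $R$ with $\mathcal M(0)\le\eta_1$. By continuity, $\mathcal M<3\eta_1$ on $[0,T)$.

The weight is bounded below on $\{x\ge0,\ t\le T\}$, and the equation is invariant under $x\mapsto-x$. Since $\rho|u_x|^2=\frac14\rho_x^2+j^2$, we conclude that

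$$\sup_{t<T}\|u(t)\|_{L^2}^2+\int_0^T\!\!\int\rho|u_x|^2\,dx\,dt<\infty.\tag{5.5}$$

**Step 2: Estimate in $H^1$.** We use the identity

$$2\operatorname{Re}\big(\bar u_{xx}(2|u_x|^2u+\bar uu_x^2)\big)=\partial_x\big(|u_x|^2\rho_x\big)-2|u_x|^4 .$$

It gives

$$\frac d{dt}\|u_x\|_{L^2}^2+2\|u_x\|_{L^4}^4\le6|\lambda|\int\rho|u_x|^2 .$$

By (5.5), $u$ is bounded in $H^1$, hence in $L^\infty$, and $u_x\in L^4((0,T)\times\mathbb R)$.

**Step 3: Estimate in $H^3$.** Put $\Psi=e^{2i\rho}u_x$. By (5.1),

$$\mathcal L(e^{2i\rho})=e^{2i\rho}\big(2iu\bar u_{xx}+2i|u_x|^2-2\rho_x^2-4\operatorname{Im}(\bar uN)\big).$$

The terms of $\mathcal Lu_x=\partial_xN$ that contain second derivatives are $-2i(\rho_xu_{xx}+uu_x\bar u_{xx})$. In

$$\mathcal L\Psi=e^{2i\rho}\big(\mathcal Lu_x+2i\rho_xu_{xx}\big)+u_x\,\mathcal L(e^{2i\rho})$$

they cancel exactly, leaving

$$\mathcal L\Psi=e^{2i\rho}\Big(\lambda(|u|^2u)_x-\big(i|u_x|^2+2\rho_x^2+4\operatorname{Im}(\bar uN)\big)u_x\Big).$$

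The right-hand side is a polynomial in $(\Psi,\bar\Psi)$ with terms of degrees one and three. Its coefficients are smooth functions of the bounded quantity $u$.

By Step 2, the linear terms belong to $L^1_tL^2_x$. Since $\|\Psi\|_{L^3}^3\le\|\Psi\|_{L^2}\|\Psi\|_{L^4}^2$, the cubic terms belong to $L_t^{4/3}L^1_x$. The Strichartz estimate therefore gives $\Psi\in L^4(0,T;L^\infty)$.

Differentiating once, and using $\|\Psi^2\|_{L^2}\le C(1+\|\Psi_x\|_{L^2})$, we find

$$\|\partial_x\mathcal L\Psi\|_{L^2}\le C(1+\|\Psi\|_{L^\infty}^2)(1+\|\Psi_x\|_{L^2}).$$

So $\Psi$ is bounded in $H^1$. It follows that $\|\partial_x^2\mathcal L\Psi\|_{L^2}\le C(1+\|\Psi_{xx}\|_{L^2})$, so $\Psi$ is bounded in $H^2$. Thus $u$ is bounded in $H^3$, which is the desired contradiction. ∎

### 5.4. Proof of Theorem 1.4

We need the following lemma, proved in the appendix. It says that sufficiently flat data blow up.

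**Lemma 5.1.** *Given $D>0$, there are $k\in\mathbb N$ and $\beta_0,c>0$ with the following property. Let $|\delta|\le D$, $\mu=(1-i\delta)/2$, $0<\beta\le\beta_0$ and $a(s)=e^{-\eta s}$ with $0\le\eta\le1$. Let $f\in C([0,S);H^{k+3})$ be a maximal solution of*

$$f_s=\tfrac i2\beta a(s)f_{xx}+\mu|f|^2f,\qquad\|f(0)\|_{L^\infty}=1,\quad\|f_x(0)\|_{W^{k+1,\infty}}\le\beta^2 .$$

(i) *For some $s\le2$ with $s<S$, we have $\|f(s)\|_{L^\infty}\ge e^{c/\beta}$.*

(ii) *If $|\delta|\le\beta^2$, or if $\delta>0$ and $\beta$ is small depending on $\delta$, then $S\le2$.*

Normalize $\operatorname{Im}\lambda=\frac12$, so that $-i\lambda=\mu$ with $\delta=\operatorname{Re}\lambda/\operatorname{Im}\lambda$. Take $D=\max\{1,|\delta|\}$ and $n=k+3$. In the variable $\sigma=\log t$, the profile $v=v_0$ satisfies

$$v_\sigma=\tfrac i2e^{-\sigma}v_{yy}+\mu|v|^2v,\qquad\|v(\sigma)\|_{H^n}\le C\varepsilon\exp\Big(C\int_0^\sigma\|v\|_{L^\infty}^2\Big).\tag{5.6}$$

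Here we used the standard bound $\|\mathcal J^l(|u|^2u)\|_{L^2}\le C\|u\|_{L^\infty}^2\|\mathcal J^lu\|_{L^2}$. As usual for this semilinear equation, $u$ and $v$ continue in their respective classes exactly as long as their $L^\infty$ norms remain bounded.

By (3.3), $\alpha_\sigma=\mu|\alpha|^2\alpha+O(e^{-\sigma/4}\|v\|_{H^1}^3)$. Therefore $\Theta=\|\alpha\|_{L^\infty}^{-2}$ satisfies, almost everywhere,

$$|\Theta'+1|\le C\Theta^{3/2}e^{-\sigma/4}\|v\|_{H^1}^3 .$$

For $\sigma\le1/\varepsilon$, (5.6) gives $\|v\|_{H^n}\le C\varepsilon$ and $\Theta\asymp\varepsilon^{-2}$. Hence

$$|\Theta'+1|\le Ce^{-\sigma/8}.\tag{5.7}$$

For $\sigma\ge1/\varepsilon$, inequality (5.7) persists, and $\Theta\|v\|_{L^\infty}^2=1+o(1)$, as long as $\Theta\ge\varepsilon$ and $\|v\|_{H^n}\le e^{\sigma/100}$. In that range $\int\|v\|_{L^\infty}^2\le C|\log\varepsilon|$, so (5.6) improves the assumed bound to $\|v\|_{H^n}\le\varepsilon^{-C}$. Thus the solution exists up to a time $\sigma_1$ with $\Theta(\sigma_1)=\varepsilon$, and $\|v(\sigma_1)\|_{H^n}\le\varepsilon^{-C}$.

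For fixed $t=e^\sigma$, we have $e^{i\pi/4}\alpha=\varepsilon\hat\varphi-i\varepsilon^3I(t)+O(\varepsilon^5)$ in $L^\infty$. This gives

$$\sigma+\Theta(\sigma)=\tau_0\varepsilon^{-2}+c(e^\sigma)+o(1).$$

By (5.7), the upper and lower limits of $\sigma_1-\tau_0\varepsilon^{-2}$ as $\varepsilon\to0$ both lie within $Ce^{-\sigma/8}$ of $c(e^\sigma)$, for every $\sigma$. Hence $c_*$ exists, and

$$\sigma_1=\tau_0\varepsilon^{-2}+c_*+o(1).$$

Let $\eta=\|v(\sigma_1)\|_{L^\infty}^{-2}$, so that $\eta\sim\varepsilon$. For $e^{-\sigma_1/6}\le\beta\le\beta_0$, put

$$f(s,x)=\eta^{1/2}v(\sigma_1+\eta s,\ell x),\qquad\ell^2=\eta e^{-\sigma_1}/\beta .$$

Then $\|f_x(0)\|_{W^{k+1,\infty}}\le\varepsilon^{-C}e^{-5\sigma_1/12}\le\beta^2$, so Lemma 5.1 applies.

Let $\delta_0=\beta_0^2$, with $\beta_0$ corresponding to $D=1$. Take $\beta=\beta_0$ if $|\delta|\le\delta_0$, and a small fixed $\beta$ if $\delta>\delta_0$. Lemma 5.1 (ii) gives $\sigma_1<\log T_\varepsilon\le\sigma_1+2\eta$, which proves (i). Taking $\beta=e^{-\sigma_1/6}$ in Lemma 5.1 (i) proves (ii). ∎

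## Appendix. Proof of Lemma 5.1

Put $\theta(s)=\|f(s)\|_{L^\infty}^{-2}$ and $\Gamma=\theta^{3/2}\|f_{xx}\|_{L^\infty}$. As long as $\Gamma\le1$, the equation gives

$$\theta'=-1+O(\beta).\tag{A.1}$$

If $\Gamma<1$ on $[0,S)$, then $S\le2$, the norm $\|f\|_{L^\infty}$ is unbounded, and both assertions hold. So assume that $\Gamma$ first reaches $1$ at $s_*$. Then $s_*\le2$, and we work on $[0,s_*]$.

**Step 1: Higher derivatives.** We show that, for a suitable $k\ge7$,

$$\|\partial_x^jf\|_{L^\infty}\le C\theta^{-(1+j)/2}\qquad(0\le j\le k).\tag{A.2}$$

Let $\{\Box_n\}_{n\in\mathbb Z}$ be a smooth partition of unity in frequency, made of translates of one even bump supported in $(-1,1)$. We use the modulation norms

$$\|g\|_{(q)}=\sum_n\langle n\rangle^q\|\Box_ng\|_{L^\infty}.$$

They have the following standard properties, which follow from $L^1$ bounds on the kernels and Hölder's inequality.

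- $\|g\|_{L^\infty}\le\|g\|_{(0)}\le\|g\|_{(1/2)}\le C\|g\|_{W^{2,\infty}}$, and $\|gh\|_{(0)}\le C\|g\|_{(0)}\|h\|_{(0)}$.
- $\|\mathcal U(s)g\|_{(0)}+\|g(r\,\cdot)\|_{(0)}\le C\|g\|_{(0)}$ for $|s|\le1$ and $\frac12\le r\le1$.
- $\|g\|_{(j)}$ is equivalent to $\|g\|_{L^\infty}+\|\partial^jg\|_{(0)}$, and $\|g\|_{(q)}$ is log-convex in $q$.

Let $s_0=0$, $\theta_n=\theta(s_n)$ and $s_{n+1}=s_n+\theta_n/2$. For $0\le s\le\frac12$, as far as $s_*$ allows, put

$$g_n(s,x)=\theta_n^{1/2}f(s_n+\theta_ns,\theta_n^{1/2}x),\qquad X_n=\|\partial_x^kg_n\|_{(0)}.$$

By (A.1) and $\Gamma\le1$, we have $\|g_n\|_{(1/2)}\le C$.

Expand $\partial_x^k(|g_n|^2g_n)$. The terms with all derivatives on one factor are bounded by $CX_n$, with $C$ independent of $k$. Interpolating between the indices $\frac12$ and $k$ bounds the other terms by

$$C_k(1+X_n)^{(k-1)/(k-1/2)}\le X_n+C_k'.$$

Duhamel's formula then gives $X_n(s)\le C_DX_n(0)+C_{k,D}$, where $C_D$ is independent of $k$.

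Passing from $g_n$ to $g_{n+1}$ rescales by $r=(\theta_{n+1}/\theta_n)^{1/2}\in[\frac12,\frac34]$. Hence $X_{n+1}(0)\le C(3/4)^kX_n(\frac12)$. Fix $k\ge7$ with $CC_D(3/4)^k\le\frac12$. Then the $X_n$ are uniformly bounded, and (A.2) follows.

**Step 2: Limit profiles.** Consider any sequence of such solutions with $\beta\to0$ and $\delta$ convergent. For each, choose a point $(\bar s,\bar x)$ with $\bar s\le s_*$. With $\bar\theta=\theta(\bar s)$, put

$$F(s,x)=\bar\theta^{1/2}f(\bar s+\bar\theta s,\bar x+\bar\theta^{1/2}x),\qquad-L\le s\le0,\quad L=\bar s/\bar\theta .$$

By (A.1) and (A.2), $|\partial_x^jF|\le C(1-s)^{-(1+j)/2}$ for $j\le k$. Along a subsequence, $F$ converges locally uniformly, with six $x$-derivatives, to a solution of $F_s=\mu|F|^2F$.

If $L$ stays bounded, the limit is independent of $x$, because the initial data are flat. If $L\to\infty$, Lemma 2.2 applies. So a limit that depends on $x$ has the form (2.2) with $b>0$, and in that case $L\to\infty$ and $\bar\theta\to0$.

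Take $\bar s=s_*$, and choose $\bar x$ with $|F_{xx}(0,0)|\ge\frac12$. The function (2.2) satisfies $|F_{xx}|\le CbW_0^{-3/2}$ and $b\le C$. So in the limit $b$ is bounded below and $W_0$ is bounded above.

Put $w=|f|^{-2}$. Arguing by contradiction along sequences, we obtain $c_1>0$ and $M\ge2$ such that, for small $\beta$, there is a point at time $s_*$ where

$$w_x=0,\qquad w\le M\theta,\qquad w_{xx}\ge2c_1 .$$

We call any point $(s,x)$ with $w_x=0$, $w\le M\theta$ and $w_{xx}\ge c_1$ a *peak*.

**Step 3: Following a peak backward.** Write $f=w^{-1/2}e^{i\phi}$. Then

$$w_s=-1+\beta a\,(w\phi_{xx}-w_x\phi_x),\tag{A.3}$$

$$\phi_s=\frac{\beta a}2(\mathcal R-\phi_x^2)-\frac\delta{2w},\qquad\mathcal R=-\frac{w_{xx}}{2w}+\frac{3w_x^2}{4w^2}.\tag{A.4}$$

Where $w\le2M\theta$, (A.2) gives $|\partial_x^jw|\le C\theta^{1-j/2}$ and $|\partial_x^j\phi|\le C\theta^{-j/2}$ for $1\le j\le k$. Thus $w_s=-1+O(\beta)$ there. Comparing with (A.1), we see that $w\le M\theta$ is preserved backward in time, both at fixed $x$ and along curves on which $w_x=0$.

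By the implicit function theorem, a peak lies on such a curve. Its speed is $O(\beta\theta^{-1/2})$, and along it (A.3) gives

$$\frac d{ds}w_{xx}=\beta a\,\mathcal Q,\qquad\mathcal Q=w\phi_{xxxx}-w_{xx}\phi_{xx}-\frac{w\,w_{xxx}\phi_{xxx}}{w_{xx}},\qquad|\mathcal Q|\le\frac C\theta .$$

Follow the peak found in Step 2 backward from $s_*$. It cannot reach $s=0$ as a peak, because there $|w_{xx}|\le C\beta^2$ wherever $w\le M$. So $w_{xx}$ must fall from at least $2c_1$ to $c_1$ along the way. Hence

$$c_1\le C\beta\int_0^{s_*}\frac{ds}\theta\le C\beta\log\frac1{\theta(s_*)},$$

which proves (i).

For (ii), it suffices to prove that $\mathcal Q<0$ at every peak. Indeed, $w_{xx}$ then increases backward in time and cannot fall to $c_1$. So $s_*$ does not exist.

**Step 4: The sign of $\mathcal Q$.** Suppose that $\mathcal Q\ge0$ at a sequence of peaks with $\beta\to0$. Rescale around them as in Step 2, keeping the same notation. In the limit,

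$$w=\vartheta+bx^2,\qquad\vartheta=W_0-s,\qquad b>0.$$

If $\delta>0$ is fixed, the limiting phase is $\phi_0+\frac\delta2\log w$. At the origin,

$$\phi_{xx}\to\frac{\delta b}{W_0},\qquad\phi_{xxxx}\to-\frac{6\delta b^2}{W_0^2},\qquad w_{xxx}\to0.$$

Therefore $\mathcal Q\to-8\delta b^2/W_0<0$, a contradiction.

If $|\delta|\le\beta^2$, the limiting phase is constant, and we need the next order. Along a subsequence, $a$ tends to a constant $\bar a\ge e^{-2}$, since $\bar\theta\to0$. For $j=2,3,4$, apply $\beta^{-1}\partial_x^j$ to (A.4) and integrate over $[-L,0]$ at $x=0$.

The initial term is $O(\beta)$. By Step 3, the integrand is $O((1-s)^{-1-j/2})$. Dominated convergence gives

$$\beta^{-1}\partial_x^j\phi(0,0)\to\frac{\bar a}2\int_{W_0}^\infty\partial_x^j\mathcal R\big|_{x=0}\,d\vartheta,\qquad\mathcal R=-\frac b\vartheta+\frac{4b^2x^2}{\vartheta^2}-\frac{7b^3x^4}{\vartheta^3}+O(x^6).$$

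For $j=2,3,4$, these limits are $4\bar ab^2/W_0$, $0$ and $-42\bar ab^3/W_0^2$. Consequently

$$\beta^{-1}\mathcal Q\to-50\,\bar a\,b^3/W_0<0,$$

again a contradiction. ∎

## References

[CCDW] T. Cazenave, S. Correia, F. Dickstein and F. B. Weissler, *A Fujita-type blowup result and low energy scattering for a nonlinear Schrödinger equation*, São Paulo J. Math. Sci. **9** (2015), 146–161.

[CHNW] J. Chen, T. Y. Hou, V. T. Nguyen and Y. Wang, *On the stability of blowup solutions to the complex Ginzburg–Landau equation in $\mathbb R^d$*, arXiv:2407.15812.

[CMZ] T. Cazenave, Y. Martel and L. Zhao, *Finite-time blowup for a Schrödinger equation with nonlinear source term*, Discrete Contin. Dyn. Syst. **39** (2019), 1171–1183.

[HN1] N. Hayashi and P. I. Naumkin, *Asymptotics of small solutions to nonlinear Schrödinger equations with cubic nonlinearities*, Int. J. Pure Appl. Math. **3** (2002), 255–273.

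[HN2] N. Hayashi and P. I. Naumkin, *Large time behavior for the cubic nonlinear Schrödinger equation*, Canad. J. Math. **54** (2002), 1065–1085.

[HNP] N. Hayashi, P. I. Naumkin and P.-N. Pipolo, *Smoothing effects for some derivative nonlinear Schrödinger equations*, Discrete Contin. Dynam. Systems **5** (1999), 685–695.

[HO] N. Hayashi and T. Ozawa, *Remarks on nonlinear Schrödinger equations in one space dimension*, Differential Integral Equations **7** (1994), 453–461.

[IS] M. Ikeda and M. Sobajima, *Upper bound for lifespan of solutions to certain semilinear parabolic, dispersive and hyperbolic equations via a unified test function method*, arXiv:1710.06780.

[K] N. Kita, *Existence of blowing-up solutions to some Schrödinger equations including nonlinear amplification with small initial data*, OCAMI Preprint Series, 2020.

[LNSS] C. Li, Y. Nishii, Y. Sagawa and H. Sunagawa, *Recent advances on Schrödinger equations with dissipative nonlinearities*, arXiv:2303.17801.

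[MP] J. Murphy and F. Pusateri, *Almost global existence for cubic nonlinear Schrödinger equations in one space dimension*, arXiv:1605.03247.

[MZ] N. Masmoudi and H. Zaag, *Blow-up profile for the complex Ginzburg–Landau equation*, J. Funct. Anal. **255** (2008), 1613–1666.

[O] T. Ozawa, *Remarks on quadratic nonlinear Schrödinger equations*, Funkcial. Ekvac. **38** (1995), 217–232.

[SS] Y. Sagawa and H. Sunagawa, *The lifespan of small solutions to cubic derivative nonlinear Schrödinger equations in one space dimension*, arXiv:1511.03126.

[Su] H. Sunagawa, *Lower bounds of the lifespan of small data solutions to the nonlinear Schrödinger equations*, Osaka J. Math. **43** (2006), 771–789.
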